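\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\dR}{{\rm dR}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Finiteness properties of the Special pro-$p$ groups of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $p\geq 5$ and $n\geq 3$, the pro-$p$ group of volume-preserving automorphisms of $\F[[x_1,\dots,x_n]]$ tangent to the identity is finitely presented but not of type ${\rm FP}_3$.
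\end{abstract}

\maketitle

\section{Introduction}

A pro-$p$ group $G$ is of \emph{type ${\rm FP}_m$} if the continuous cohomology groups $H^i(G,\F)$ are finite for $i\leq m$. Type ${\rm FP}_1$ means finitely generated and type ${\rm FP}_2$ means finitely presented (see \cite[Chap. I, \S4]{SER}). Each of these properties holds for $G$ if and only if it holds for an open subgroup. The $p$-adic analytic pro-$p$ groups have all of them, by Lazard \cite{LAZ}. For groups built from power series in characteristic $p$, finite presentation is already delicate. Presentations of Chevalley groups over $\mathbb{F}_q[[t]]$ were given by Capdeboscq--Lubotzky--R\'emy \cite{CLR}, and Ershov \cite{ERS} proved that the Nottingham group is finitely presented for $p>2$.

The analogues of the Nottingham group in several variables are the pro-$p$ groups of \emph{Cartan type} (see \cite{SHA} and \cite{BEW}). Like the simple Lie algebras of the same name, they come in four families: general, Special, Hamiltonian and Contact. The \emph{Special group} $\mathcal{S}(n)$, for $n\geq 3$, consists of the automorphisms of $\F[[x_1,\dots,x_n]]$ which are tangent to the identity and fix $\omega=dx_1\wedge\dots\wedge dx_n$.

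In this paper we decide whether Ershov's theorem holds for the Special groups, and we determine all their finiteness properties for $p\geq 5$. We know of no earlier result on their relations or on their higher cohomology. The usual graded Lie algebra is of little help here, since it is not even finitely generated (compare \cite{MA}).

To state the results we need the \emph{flux cocycle}. Put $\lambda=x_1\,dx_2\wedge\dots\wedge dx_n$. For $g\in\mathcal{S}(n)$ the form $g\lambda-\lambda$ is closed, and we define a formal vector field $c(g)$ by
\begin{equation}\label{flux}
\iota_{c(g)}\omega=\Ca(g\lambda-\lambda),
\end{equation}
where $\Ca$ is the Cartier operator. Then $c(gh)=c(g)+g\,c(h)$. This construction is known: Bara\'nczuk--\'Slusarski \cite{BS} apply it to tame polynomial automorphisms, and refer to earlier work for the formal case. Let $\ell_r(f)$ be the coefficient of $(x_1\cdots x_n)^{p^r-1}$ in $f$, and put
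\begin{equation}\label{theta}
\begin{aligned}
T_r(X,Y,Z)&=\ell_r\big(\dv X\cdot Y(\dv Z)\big),\\
\theta_r(g,h,k)&=T_r\big(c(g),\,g\,c(h),\,gh\,c(k)\big).
\end{aligned}
\end{equation}

\begin{theo}\label{main1}
Let $p\geq 5$ and $n\geq 3$. Then $\mathcal{S}(n)$ is a finitely presented pro-$p$ group.
\end{theo}

\begin{theo}\label{main2}
Let $p\geq 5$ and $n\geq 3$. The cochains $\theta_r$ are cocycles, and those with $r$ even and sufficiently large are linearly independent in $H^3(\mathcal{S}(n),\F)$. In particular, $\mathcal{S}(n)$ is not of type ${\rm FP}_3$.
\end{theo}

Thus the Special groups behave like the discrete group constructed by Stallings \cite{STA}. We do not treat $p\leq 3$ or the other families.

The main idea is to use the flux to change the filtration of the group. The new graded Lie algebra is finitely generated and contains a large abelian ideal, which accounts for the classes $\theta_r$. It still has infinitely many central extensions. We show that those of large degree do not come from the group, by letting the group act on them through the Cartier operator.

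Comparing central extensions of a group with those of its graded Lie algebra is also the strategy of \cite{ERS}. The cocycle $\iota_X\iota_Y\omega$ used below is classical (see \cite{ROG}), and Lemma \ref{current} is a variant of Kassel's argument for current algebras \cite{KAS}. The central extensions and invariant forms of the finite-dimensional Special Lie algebra were studied by Dzhumadil'daev \cite{DZH} and Farnsteiner \cite{FAR}. We prove what we need about that algebra in section 4.2, using torus weights and the Hochschild--Serre sequence, techniques also used in \cite{VIV}.

\section{Special group}

\subsection{Definition and basic properties}

We fix $p\geq 5$ and $n\geq 3$. Let $R=\F[x_1,\dots,x_n]$, let $W$ be its Lie algebra of derivations, and let $\Omega^j$ be its module of $j$-forms. We grade them by $\deg x_i=\deg dx_i=1$ and $\deg\partial_i=-1$. For a graded space $U$ we write $U_{\geq e}=\bigoplus_{i\geq e}U_i$ and $\wh U=\prod_i U_i$. The map $X\mapsto\iota_X\omega$ identifies $W$ with $\Omega^{n-1}$ and raises degrees by $n$. For divergence-free $X,Y,Z$, Cartan's formula gives
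\begin{equation}\label{cartan}
d\,\iota_X\iota_Y\omega=\iota_{[X,Y]}\omega,\qquad
d\,\iota_X\iota_Y\iota_Z\omega=\sum_{\rm cyclic}\iota_{[X,Y]}\iota_Z\omega .
\end{equation}
Let $B^j\subset\Omega^j$ be the exact forms and $H^j_\dR$ the de Rham cohomology. The \emph{exact vector fields}
$$L=\{X\in W\mid \iota_X\omega\in B^{n-1}\}$$
form a Lie algebra. For $\alpha\in\Omega^{n-2}$ we define $X_\alpha\in L$ by $\iota_{X_\alpha}\omega=d\alpha$.

Put $z_i=x_i^p$ and $A=\F[z_1,\dots,z_n]$. The de Rham complex is a split complex of free $A$-modules, being a tensor product of such complexes in one variable. Hence $L$, $H^j_\dR$ and $\Omega^j/B^j$ are free over $A$, and their formation commutes with reduction modulo $(z_1,\dots,z_n)$. The Cartier operator is the isomorphism
$$\Ca:H^j_\dR\to\Omega^j,\qquad \Ca\Big(f^p\bigwedge_{i\in I}x_i^{p-1}dx_i\Big)=f\bigwedge_{i\in I}dx_i .$$
It divides degrees by $p$. It extends to the completions, where it commutes with all automorphisms of $\wh R$ (see \cite[Theo. 7.2]{KAT}).

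Write $\Gamma=\mathcal{S}(n)$. For $g\in\Gamma$ put $X_g=\sum_i(gx_i-x_i)\partial_i$, and let
$$\Gamma_j=\{g\in\Gamma\mid X_g\in\wh W_{\geq j}\},\qquad j\geq1 .$$
If $g\in\Gamma_j$, Taylor's formula shows that $g-1$ agrees with the Lie derivative $\Lie_{X_g}$ up to an operator raising degrees by at least $2j$. This holds on functions, forms and vector fields. Hence, for $a\leq j$, the map $g\mapsto X_g$ induces an injective homomorphism
\begin{equation}\label{window}
\Gamma_j/\Gamma_{j+a}\hookrightarrow \wh W_{\geq j}/\wh W_{\geq j+a}
\end{equation}
which commutes with conjugation by $\Gamma$. Moreover, for $u\in\Gamma_i$ and $v\in\Gamma_j$, the commutator $[u,v]=uvu^{-1}v^{-1}$ satisfies
\begin{equation}\label{comm}
X_{[u,v]}\equiv[X_u,X_v]\mod \wh W_{\geq i+j+\min(i,j)} .
\end{equation}
We call the degree $j$ component of $X_g$ the \emph{leading term} of $g\in\Gamma_j$.

Using the continuous cocycle (\ref{flux}), we define the subgroups
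$$E=c^{-1}(0),\qquad G^d=c^{-1}(\wh W_{\geq d}),\qquad G_j=\Gamma_j\cap G^j\qquad(d,j\geq1).$$
The groups $G^d$ and $G_j$ are open. The map $g\mapsto(c(g),g)$ embeds $G^1$ into $\wh W_{\geq1}\rtimes\Gamma$, and $G_j$ is the preimage of $\wh W_{\geq j}\rtimes\Gamma_j$. Therefore $[G_i,G_j]\subset G_{i+j}$, and $G_j/G_{j+1}$ is elementary abelian. We filter $G^d$ by the subgroups $G^d\cap G_j$, and $E$ by $E_j=E\cap G_j=E\cap\Gamma_j$.

\begin{lem}\label{graded}
\begin{itemize}
\item[(a)] For $j\geq1$ and $Y\in W_j$ there is $g\in\Gamma_{pj}$ with $c(g)\equiv Y$ modulo $\wh W_{\geq j+1}$.
\item[(b)] For $a\leq j$, the map (\ref{window}) identifies $E_j/E_{j+a}$ with $\wh L_{\geq j}/\wh L_{\geq j+a}$. In particular $\gr E=L_{\geq1}$.
\item[(c)] We have $\gr G^d=W_{\geq d}\rtimes L_{\geq1}$, where $W_{\geq d}$ is an abelian ideal.
\end{itemize}
\end{lem}
\begin{proof}
Every divergence-free $X\in W_j$, with $j\geq1$, is a leading term. Indeed, start from the automorphism $g:x_i\mapsto x_i+X(x_i)$. The form $g\omega-\omega=d(g\lambda-\lambda)$ is exact, so its lowest component is $d\iota_Y\omega$ for some homogeneous $Y$ of degree greater than $j$. Composing with $x_i\mapsto x_i-Y(x_i)$ removes this component, and the process converges.

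For $g\in\Gamma_j$ we have
\begin{equation}\label{lead}
g\lambda-\lambda\equiv\iota_{X_g}\omega+d\,\iota_{X_g}\lambda\mod \wh\Omega^{n-1}_{\geq 2j+n}.
\end{equation}
Since $\Ca$ is surjective, any $\eta\in\Omega^{n-1}_e$ with $pe>n$ is therefore the degree $e$ component of $\Ca(g\lambda-\lambda)$ for some $g\in\Gamma_{pe-n}$, and there are no lower components. Taking $e=j+n$ gives (a).

If $g\in E_j$, then (\ref{lead}) shows that the components of $X_g$ of degree less than $2j$ lie in $L$. Conversely, let $g\in\Gamma_j$ have its leading term in $L_j$. Then $\Ca(g\lambda-\lambda)$ begins in a degree $e$ with $pe-n>j$. We can remove its components one at a time, multiplying $g$ on the left by elements of $\Gamma_{pe-n}$ for increasing $e$. The limit lies in $E_j$ and has the same leading term. This proves (b).

By construction, $\gr G^d$ is a subalgebra of $W_{\geq d}\rtimes\gr\Gamma$. It contains $W_{\geq d}$ by (a) and $L_{\geq1}$ by (b). Finally, let $X$ be the leading term of $g\in G_j$. Then $\Ca(\iota_X\omega)$ is the component of $\iota_{c(g)}\omega$ of degree $(j+n)/p<j+n$. So it vanishes and $X\in L$. This proves (c).
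\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Here and in section 2.3 we assume Propositions \ref{exact} and \ref{semidirect}, which are proved in sections 3 and 4. Group cohomology always has coefficients in $\F$.

Let $H$ be one of the filtered groups $G^d$ or $E$, and consider a central extension $1\to\F\to\wt H\to H\to1$. A \emph{filtration of level $D$} on $\wt H$ is a descending chain of closed normal subgroups $\wt H_j$ such that:
\begin{itemize}
\item $\wt H_j$ maps onto $H_j$, and $[\wt H_i,\wt H_j]\subset\wt H_{i+j}$;
\item $\wt H_j$ contains $\F$ for $j\leq D$ and meets it trivially for $j>D$.
\end{itemize}
In this situation $\gr\wt H$ is a central extension of $\gr H$ by $\F$, placed in degree $D$. Suppose that $(\gr H)_D$ is spanned by brackets. Then $\gr\wt H$ is killed by $p$, and its class is a linear functional on $H_2(\gr H)_D$. We call it the \emph{symbol} of the filtration.

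We prove a quantitative statement, which is also needed for Theorem \ref{main2}.

\begin{pro}\label{relations}
There is a constant $C_1$ such that, for every $d\geq1$, the inflation map $H^2(G^d/G_{2d+C_1})\to H^2(G^d)$ is surjective.
\end{pro}
\begin{proof}
Let $\wt H$ be a central extension of $H=G^d$ by $\F$.

\underline{STEP I}: $\wt H$ has a filtration of some level.

The extension is inflated from some $H/H_s$, so $H_s$ lifts to a normal subgroup $Y$ of $\wt H$. Let $\wt H_j$ be the preimage of $H_j$ in $\wt H$ for $j\leq 2s$, and its preimage in $Y$ for $j>2s$. If $i+j>2s$, then $\wt H_i$ or $\wt H_j$ lies in $\F\cdot Y$, so their commutator lies in $Y$. We obtain a filtration of level $2s$.

\underline{STEP II}: The minimal level $D$ is less than $2d+C_1$.

Choose $C_1$ larger than the constants $D_0$ and $C$ of Propositions \ref{exact} and \ref{semidirect}, and suppose that $D\geq2d+C_1$. By Proposition \ref{semidirect}(a), $(\gr H)_D$ is spanned by brackets. Intersecting with the preimage of $E$ gives a filtration of level $D$ on a central extension of $E$. Its symbol vanishes by Proposition \ref{exact}. By Proposition \ref{semidirect}(b), the symbol of $\wt H$ vanishes too.

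Hence the brackets of degree $D$ span a complement of $\F$ in $\wt H_D/\wt H_{D+1}$. Replacing $\wt H_D$ with the preimage of this complement gives a filtration of level $D-1$, a contradiction.

Finally, the normal subgroup $\wt H_{D+1}$ lifts $H_{D+1}$. So the extension is inflated from $H/H_{D+1}$, which is a quotient of $G^d/G_{2d+C_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{semidirect}(a), the Lie algebra $\gr G^1$ is finitely generated, and hence so is $G^1$. By Proposition \ref{relations}, $H^2(G^1)$ is finite. Since $G^1$ is open in $\Gamma$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

The number $\ell_r(f)$ is the constant term of $\Ca^r(f\omega)/\omega$, so $\ell_r$ is $\Gamma$-invariant. Hence $T_r$ is a continuous invariant trilinear form on $\wh W$. The cochain $\theta_r$ is the image of $c\cup c\cup c$ under $T_r$, so it is a cocycle.

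The form $T_r$ is homogeneous of degree $n(p^r-1)$. Let $r$ be even and large, and put $s=(p^r-1)/3$ and $d=ns$. The forms $T_{r'}$ with $r'<r$ vanish on $\wh W_{\geq d}$, so the cocycles $\theta_{r'}$ vanish on $G^d$. It is therefore enough to prove that $\theta_r$ is non-zero in $H^3(G^d)$.

The flux induces a surjective homomorphism $G^d\to W_d$ with kernel $N=G^{d+1}$. On $G^d$, the cocycle $\theta_r$ is inflated from the class $\ov\theta\in H^3(W_d)$ defined by $T_r$. Put $K=G_{6d}$.

\medskip
\underline{STEP I}: The inflation of $\ov\theta$ to $G^d/K$ is non-zero.

For $i=1,2,3$ consider the field
$$Y_i=(x_1\cdots x_n)^s\,(x_1/x_2)^{i-2}\,x_1\partial_1\in W_d .$$
Its divergence is $b_i(x_1\cdots x_n)^s(x_1/x_2)^{i-2}$, where $b_i=s+i-1$. For a permutation $(i,j,k)$ of $(1,2,3)$ we get $T_r(Y_i,Y_j,Y_k)=b_i(b_k^2-b_k)$. The alternating sum of these six values is, up to sign, the Vandermonde determinant of $b_1,b_2,b_3$. So it equals $\pm2\neq0$.

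By Lemma \ref{graded}(a), there are $u_i\in\Gamma_{pd}$ with $c(u_i)\equiv Y_i$ modulo $\wh W_{\geq d+1}$. Computing in $\wh W\rtimes\Gamma$, we find
$$[u_i,u_j]\in\Gamma_{2pd},\qquad c([u_i,u_j])\in\wh W_{\geq(p+1)d}.$$
Since $p\geq5$, the $u_i$ commute modulo $K$. Therefore $\sum_\sigma{\rm sgn}(\sigma)[u_{\sigma1}|u_{\sigma2}|u_{\sigma3}]$ is a $3$-cycle of $G^d/K$, and $\ov\theta$ takes the value $\pm2$ on it.

\medskip
\underline{STEP II}: We have $H^1(N/K)=H^1(N)$, and there is a $G^d$-stable subspace $I\subset H^2(N/K)$ which maps isomorphically onto $H^2(N)$.

Put $K_0=G_m$, where $m=2(d+1)+C_1$. Proposition \ref{semidirect}(a) gives $G_e\subset[N,K_0]\,G_{e+1}$ for $e\geq m+C$. Since $d$ is large, $6d\geq m+C$, so $K$ lies in the closure of $[N,K_0]$. This gives the assertion about $H^1$.

Let $I$ be the image of $H^2(N/K_0)$ in $H^2(N/K)$. It maps onto $H^2(N)$ by Proposition \ref{relations}. A class of $H^2(N/K_0)$ which vanishes in $H^2(N)$ is the transgression of an $N$-invariant character of $K_0$. This character is trivial on $K$, so the class already vanishes in $H^2(N/K)$. Hence $I\to H^2(N)$ is injective.

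\medskip
\underline{STEP III}: The inflations from $H^3(W_d)$ to $H^3(G^d/K)$ and to $H^3(G^d)$ have the same kernel.

Compare the Hochschild--Serre spectral sequences of $N/K\lhd G^d/K$ and of $N\lhd G^d$. By STEP II, the comparison map is an isomorphism on the rows $E_2^{*,0}$ and $E_2^{*,1}$, and it is surjective on $E_2^{0,2}$. It is therefore an isomorphism on $E_3^{3,0}$. It is also surjective on $E_3^{0,2}=\ker(E_2^{0,2}\to E_2^{2,1})$. So the two differentials $E_3^{0,2}\to E_3^{3,0}$ have the same image, and the two terms $E_\infty^{3,0}$ agree.

\medskip
STEPS I and III show that $\theta_r\neq0$ in $H^3(G^d)$, as required. \qed

\section{Central extensions of the exact subgroup}

The group $H_2(L_{\geq1})$ is infinite, by Proposition \ref{H2} below. This section shows that its components of large degree are not seen by the group $E$.

\begin{pro}\label{exact}
There is a constant $D_0$ such that, on any central extension $\wt E$ of $E$ by $\F$, every filtration of level $D>D_0$ has symbol zero.
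\end{pro}
\begin{proof}
Let $C_0$ be the constant of Lemma \ref{invariant} below, and put
$$a=2pC_0+1,\qquad s=D-a+1 .$$
We take $D$ large compared with $a$, independently of $\wt E$. The group $E$ acts on $\wh L_{\geq a}$, and hence on the completed homology $\prod_e H_2(L_{\geq a})_e$, preserving the filtration by degree.

\medskip
\underline{STEP I}: Construction of a functional $\psi$ on $\prod_{e\geq s}(\Lambda^2L_{\geq a})_e$.

The group $\wt E_s/\wt E_{D+1}$ is abelian, since $2s>D$. Choose a character $\chi:\wt E_s/\wt E_{D+1}\to\mathbb{Q}/\mathbb{Z}$ extending the identification of the central subgroup $\F$ with $\frac1p\mathbb{Z}/\mathbb{Z}$. For $u\in E_i$ and $v\in E_j$, with $i,j\geq a$ and $i+j\geq s$, put
$$b(u,v)=\chi([\wt u,\wt v]),$$
where tildes denote lifts to $\wt E$.

Since $s+a=D+1$, the group $\wt E_a$ centralizes $\wt E_s/\wt E_{D+1}$. So $b$ is bimultiplicative on $E_i\times E_j$. It vanishes if $u\in E_{i+a}$ or $v\in E_{j+a}$. By Lemma \ref{graded}(b), it is therefore an $\F$-valued bilinear form on
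$$\wh L_{\geq i}/\wh L_{\geq i+a}\times\wh L_{\geq j}/\wh L_{\geq j+a}.$$
These forms are compatible as $i$ and $j$ vary, and $b(u,v)=-b(v,u)$. They define a functional $\psi$, vanishing in degrees greater than $D$, such that
$$\psi(X\wedge Y)=b(u,v)$$
whenever $X\equiv X_u$ modulo $\wh W_{\geq i+a}$ and $Y\equiv X_v$ modulo $\wh W_{\geq j+a}$.

\medskip
\underline{STEP II}: $\psi$ induces an $E$-invariant functional $\mu$ on $\prod_{e\geq s}H_2(L_{\geq a})_e$.

Take $u\in E_i$, $v\in E_j$ and $w\in E_k$, with $i,j,k\geq a$ and $i+j+k\geq s$. The conjugations occurring in the Hall--Witt identity only change the arguments of $b$ by elements which are deeper by $a$. That identity thus gives
$$b([u,v],w)+b([v,w],u)+b([w,u],v)=0 .$$
By (\ref{comm}), $\psi$ vanishes on boundaries, and so it induces a functional $\mu$ on homology.

For $g\in E$, the character $\chi_g(y)=\chi(\wt g y\wt g^{-1})-\chi(y)$ is trivial on $\F$ and on $\wt E_{D+1}$. It is therefore a functional on $E_s/E_{D+1}=\wh L_{\geq s}/\wh L_{\geq D+1}$. By (\ref{window}) and (\ref{comm}),
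$$\psi(gX\wedge gY)-\psi(X\wedge Y)=\chi_g([X,Y]).$$
The right-hand side vanishes on cycles, so $\mu$ is invariant.

\medskip
\underline{STEP III}: $\mu$ vanishes in degree $D$.

We use the exact sequence $P\to H_2(L_{\geq a})\to H^{n-2}_\dR\to0$ of Proposition \ref{H2}. The completions of its outer terms are the $E$-modules $\wh\Omega^1$ (or $0$) and $\wh\Omega^{n-2}$, with degrees multiplied by $p$ and shifted by a constant. By Lemma \ref{invariant}, $\mu$ vanishes on the image of $P$ in degrees at least $s+pC_0$. In these degrees $\mu$ factors through $H^{n-2}_\dR$. A second application of the lemma shows that $\mu$ vanishes in degrees at least $s+2pC_0=D$.

\medskip
\underline{STEP IV}: Conclusion.

By construction, $\mu$ in degree $D$ is the pull-back of the symbol to $H_2(L_{\geq a})_D$. It remains to see that $H_2(L_{\geq a})_D\to H_2(L_{\geq1})_D$ is surjective. Consider a chain $X\wedge Y$ of degree $D$ with $1\leq\deg X<a$. By Lemma \ref{generation}(a), $Y$ is a sum of brackets $[Y',Y'']$ with $Y',Y''\in L_{\geq a}$. Modulo boundaries, $X\wedge[Y',Y'']$ equals $[X,Y']\wedge Y''+Y'\wedge[X,Y'']$, which lies in $\Lambda^2L_{\geq a}$.
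\end{proof}

\begin{lem}\label{invariant}
There is a constant $C_0$ with the following property. If $0<j<n$ and $e_0$ is large, then every continuous $E$-invariant functional $\nu$ on $\wh\Omega^j_{\geq e_0}$ vanishes on $\wh\Omega^j_{\geq e_0+C_0}$.
\end{lem}
\begin{proof}
By Lemma \ref{generation}(a), there is $C_0$ such that $\Omega^j_e=\sum_{i=1}^{C_0}L_i\cdot\Omega^j_{e-i}$ for large $e$. Let $e$ be the largest degree in which $\nu\neq0$, and suppose that $e\geq e_0+C_0$. Given $X\in L_i$ with $1\leq i\leq C_0$, choose $g\in E_i$ with leading term $X$. For $\eta\in\Omega^j_{e-i}$ we get $\nu(\Lie_X\eta)=\nu(g\eta-\eta)=0$, a contradiction.
\end{proof}

\section{Lie algebra of exact vector fields}

\subsection{Homology of the positive parts}

For a Lie algebra $\n$ over $A$, we denote by $H_*(\n)$ its homology over $\F$. We denote by $H_*^A(\n)$ the homology of the complex $\Lambda^*_A\n$, and similarly with coefficients. Coinvariants are indicated by a subscript, and we put $Q(\n)=(S^2_A\n)_\n$. The two propositions of this section rest on Lemmas \ref{overA}, \ref{generation} and \ref{current} below.

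\begin{pro}\label{semidirect}
There is a constant $C$ such that, for every $d\geq1$, the Lie algebra $\n=W_{\geq d}\rtimes L_{\geq1}$ satisfies:
\begin{itemize}
\item[(a)] $\n_e=\sum_{i=1}^C[L_i,\n_{e-i}]$ for $e>d+C$;
\item[(b)] $H_2(L_{\geq1})_e\to H_2(\n)_e$ is bijective for $e>2d+C$.
\end{itemize}
\end{pro}
\begin{proof}
Part (a) follows from Lemma \ref{generation}(a), applied to $L$ and to $W\cong\Omega^{n-1}$. For (b) we work in degrees greater than $2d+C$, and we enlarge $C$, independently of $d$, when necessary. Counting the factors from $W_{\geq d}$ gives
$$H_2(\n)=H_2(L_{\geq1})\oplus H_1(L_{\geq1},W_{\geq d})\oplus(\Lambda^2W_{\geq d})_{L_{\geq1}} .$$

By Lemma \ref{current}, the second summand vanishes provided that
$$\Omega^1_A\otimes_A(L_{\geq1}\otimes_AW_{\geq d})_{L_{\geq1}}\qquad\text{and}\qquad H_1^A(L_{\geq1},W_{\geq d})$$
vanish. By Lemma \ref{generation}(b), these agree in our range with the same modules formed from $L$ and $W$. Those are zero by Lemma \ref{overA}(b).

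In the third summand, for $Z\in L_{\geq1}$, we have
$$z_i[Z,X]\wedge Y=-X\wedge[z_iZ,Y]=[Z,X]\wedge z_iY .$$
By (a), in our range one of any two homogeneous factors is a sum of such brackets. So this summand equals $(\Lambda^2_AW_{\geq d})_{L_{\geq1}}$. It vanishes by the same two lemmas.
\end{proof}

Put $P=0$ if $n\geq4$, and $P=\Omega^1_A\otimes_AH^3_\dR$ if $n=3$. The ring isomorphism $A\to R$, $f^p\mapsto f$, and the Cartier operator give isomorphisms of $E$-modules
$$\wh H^{n-2}_\dR\cong\wh\Omega^{n-2}\qquad\text{and, for }n=3,\qquad\wh P\cong\wh\Omega^1\otimes\wh\Omega^3\cong\wh\Omega^1 .$$
Both divide degrees by $p$, up to a constant shift.

\begin{pro}\label{H2}
Fix $a\geq1$. In sufficiently large degrees there is an exact sequence of homogeneous maps
$$P\longrightarrow H_2(L_{\geq a})\longrightarrow H^{n-2}_\dR\longrightarrow0,$$
whose completions commute with the action of $E$.
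\end{pro}
\begin{proof}
By Lemma \ref{generation}(a), we may apply Lemma \ref{current} to $L_{\geq a}$. By Lemma \ref{generation}(b), in large degrees $Q(L_{\geq a})=Q(L)$ and $H_2^A(L_{\geq a})=H_2^A(L)$. These modules are computed in Lemma \ref{overA}(c),(d). The resulting maps are
$$df\otimes\langle X,Y\rangle\mapsto fX\wedge Y-X\wedge fY\qquad\text{and}\qquad X\wedge Y\mapsto\iota_X\iota_Y\omega .$$
These formulas extend by continuity to the completions, where they commute with every automorphism fixing $\omega$.
\end{proof}

\begin{lem}\label{overA}
\begin{itemize}
\item[(a)] $[L,L]=L$, and $L\cdot\Omega^j=\Omega^j$ for $0<j<n$.
\item[(b)] The modules $(L\otimes_AW)_L$, $(\Lambda^2_AW)_L$ and $H_1^A(L,W)$ are zero.
\item[(c)] The map $X\wedge Y\mapsto\iota_X\iota_Y\omega$ induces $H_2^A(L)\cong H^{n-2}_\dR$.
\item[(d)] If $n\geq4$, then $Q(L)=0$. If $n=3$, then $\langle X_\alpha,X_\beta\rangle=[\alpha\wedge d\beta]$ induces $Q(L)\cong H^3_\dR$.
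\end{itemize}
\end{lem}
\begin{proof}
A complex of finitely generated graded free $A$-modules is exact at a given place if its reduction modulo $(z_1,\dots,z_n)$ is exact there. The reduction of $L$ is the simple Lie algebra $\g$ of section 4.2. Parts (a) and (b), and part (d) for $n\geq 4$, thus follow by duality from Proposition \ref{finite}(a)--(d).

By (\ref{cartan}), we have a complex
$$\Lambda^3_AL\to\Lambda^2_AL\to\Omega^{n-2}/B^{n-2}\to0 .$$
Its reduction is exact in the middle by Proposition \ref{finite}(e). The second map is surjective by (a), since $\Lie_X\alpha\equiv\iota_X\iota_{X_\alpha}\omega$ modulo $B^{n-2}$. So the complex is exact. By (\ref{cartan}) again, the bracket corresponds to $d$, and (c) follows.

For $n=3$, the pairing in (d) is well defined, symmetric, $A$-bilinear and invariant. Its reduction is non-zero by (\ref{helicity}) below, so it maps onto the free rank one module $H^3_\dR$. Since $Q(L)$ is cyclic by Proposition \ref{finite}(b), the map is an isomorphism.
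\end{proof}

\begin{lem}\label{generation}
\begin{itemize}
\item[(a)] Let $U$ be $L$, or $\Omega^j$ with $0<j<n$. For every $a\geq1$ there is a constant $C(a)$ such that $U_e=\sum_{a\leq i\leq C(a)}L_i\cdot U_{e-i}$ for all large $e$.
\item[(b)] There is a constant $C$ with the following property. For $U,U',U''\in\{L,W\}$ and $u,u',u''\geq1$, the map
$$U_{\geq u}\otimes_AU'_{\geq u'}\to U\otimes_AU'$$
is bijective in degrees greater than $u+u'+C$. The analogous map for three factors is surjective in degrees greater than $u+u'+u''+C$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $X_1,\dots,X_m$ be homogeneous generators of $L$ over $A$. Then $U=\sum_iX_i\cdot U$, by Lemma \ref{overA}(a). An element of large degree lies in $\sum_kz_k^aU=\sum_{i,k}(z_k^aX_i)\cdot U$, and $\deg(z_k^aX_i)\geq pa-1\geq a$.

(b) The modules $M=U/U_{\geq u}$ and $M'=U'/U'_{\geq u'}$ have finite length. By d\'evissage and the Koszul complex, $\Tor_i^A(M,M')$ vanishes in degrees greater than $u+u'+np$. Since $U$ and $U'$ are free of finite rank, $M\otimes_AU'$ and $U\otimes_AM'$ vanish in degrees greater than $u+u'+C$. The first assertion follows from the long exact sequences of $\Tor$.

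The triple product is spanned by tensor products of generators multiplied by monomials in the $z_i$. In the given range, such a monomial can be distributed among the three factors so that their degrees reach $u$, $u'$ and $u''$.
\end{proof}

\begin{lem}\label{current}
Let $\n$ be a positively graded Lie algebra over $A$ with $\n_e\subset[\n,\n]$ for $e>e_0$. In degrees greater than $2e_0+2p$ there is an exact sequence
$$\Omega^1_A\otimes_AQ(\n)\to H_2(\n)\to H_2^A(\n)\to0,$$
whose first map sends $df\otimes XY$ to the class $\delta(f;X,Y)$ of $fX\wedge Y-X\wedge fY$.
\end{lem}
\begin{proof}
The group $H_2^A(\n)$ is the quotient of $H_2(\n)$ by the classes $\delta(f;X,Y)$, and these are symmetric in $X$ and $Y$. Subtracting the boundaries of $fX\wedge Y\wedge Z$ and $X\wedge fY\wedge Z$ gives
$$\delta(f;[Z,X],Y)+\delta(f;X,[Z,Y])=0 .$$
Applying this to $hZ$ and to $Z$, for $h\in A$, we obtain
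$$\delta(f;h[Z,X],Y)=\delta(f;[Z,X],hY).$$
Hence $\delta(z_i;z_kX,Y)=\delta(z_i;X,z_kY)$ whenever $\deg X+\deg Y>e_0+e_0$. So $dz_i\otimes XY\mapsto\delta(z_i;X,Y)$ is well defined in our range. Finally, the identity
$$\delta(fh;X,Y)=\delta(f;hX,Y)+\delta(h;X,fY)$$
shows, by induction on monomials, that this map sends $df\otimes XY$ to $\delta(f;X,Y)$.
\end{proof}

\subsection{Cohomology of the restricted Special algebra}

A bar denotes reduction modulo $(z_1,\dots,z_n)$. The Lie algebra $\g=\ov L$ is the restricted Special algebra, which is simple since $n\geq3$ (see \cite[Chap. 4, \S3]{SF}). Put $\tau=n(p-1)\geq12$. The top degree of $\ov R$ is $\tau$, and $\g_e=0$ for $e>\tau-2$.

The non-zero classes of $\ov H^{n-1}_\dR$ have coefficients of degree $(n-1)(p-1)\geq8$. So $\g$ contains every divergence-free field whose coefficients have degree at most $4$. In particular it contains the affine algebra
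$$\af=V\rtimes\sln,\qquad V=\langle\partial_1,\dots,\partial_n\rangle .$$
As an $\af$-module, $\ov\Omega^j=\ov R\otimes\Lambda^jV^*$. Its $V$-invariants are the constant forms $\Lambda^jV^*$.

Let $\int:\ov\Omega^n\to\F$ be the coefficient of $(x_1\cdots x_n)^{p-1}\omega$. It vanishes on exact forms, so it identifies the dual of the $\g$-module $\ov\Omega^j$ with $\ov\Omega^{n-j}$. For $n=3$, a direct computation gives
\begin{equation}\label{helicity}
\int\alpha\wedge d\alpha=2\qquad\text{for }\alpha=x_1dx_2+(x_1x_2x_3)^{p-1}dx_3 .
\end{equation}

We write $\epsilon_i$ for the weight of $x_i$ and $\epsilon_I=\sum_{i\in I}\epsilon_i$. An integral weight vanishes on the diagonal torus of $\sln$ exactly when all its coordinates are congruent modulo $p$. In particular, for $0<j<n$ the module $\Lambda^jV^*$ has no zero weight, and hence no invariants. For a constant form $\gamma$ and $i\neq k$ we have $\Lie_{x_i^4\partial_k}\gamma=4x_i^3\Lie_{x_i\partial_k}\gamma$. Therefore:
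\begin{equation}\label{move}
\text{if $0\neq\gamma\in\Lambda^jV^*$ and $0<j<n$, then $\Lie_{x_i^4\partial_k}\gamma\neq0$ for some $i\neq k$.}
\end{equation}

\begin{pro}\label{finite}
Let $0<j<n$.
\begin{itemize}
\item[(a)] $\g\cdot\ov\Omega^j=\ov\Omega^j$.
\item[(b)] $\Hom_\g(\g,\ov\Omega^j)$ is zero for $j\neq n-1$ and one-dimensional for $j=n-1$. The space of invariant bilinear forms on $\g$ is zero for $n\geq4$, and has dimension at most one for $n=3$.
\item[(c)] $H^1(\g,\ov\Omega^j)=0$.
\item[(d)] Every $\g$-invariant bilinear form on $\ov W$ is symmetric.
\item[(e)] Every $2$-cocycle of $\g$ with values in $\F$ has the form $\beta(\iota_X\iota_Y\omega)$, where $\beta$ is a functional on $\ov\Omega^{n-2}$ vanishing on exact forms.
\end{itemize}
\end{pro}
\begin{proof}
(a) The dual module $\ov\Omega^{n-j}$ has no $\af$-invariants.

\smallskip
(b) A non-zero homomorphism is injective, since $\g$ is simple. So it embeds $V$ into $\Lambda^jV^*$. Then some $\epsilon_I+\epsilon_i$ with $|I|=j$ has constant coordinates, which forces $j=n-1$. In that case the restriction to $V$ is a scalar, and it determines the homomorphism. The assertion on bilinear forms follows, since $\g^*\subset(\ov\Omega^{n-2})^*=\ov\Omega^2$.

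\smallskip
(c) We first show that $H^1(\af,\ov\Omega^j)=0$. In the Hochschild--Serre sequence of the ideal $V$, the relevant terms are
$$H^1(\sln,\Lambda^jV^*)\qquad\text{and}\qquad(\ov H^1_\dR\otimes\Lambda^jV^*)^{\sln}.$$
The second vanishes, because $\ov H^1_\dR$ is spanned by the classes $x_i^{p-1}dx_i$, which have weight zero. The first is computed by cochains of weight zero. There are none: the $k$-th and $i$-th coordinates of $\epsilon_I-\epsilon_i+\epsilon_k$ differ by $1$, $2$ or $3$, so no root is a weight of $\Lambda^jV^*$.

Now let $\varphi:\g\to\ov\Omega^j$ be a cocycle. We may assume that it is homogeneous and vanishes on $\af$, so that it commutes with $\af$. Suppose that $\varphi\neq0$, and let $m$ be the order of the map $\alpha\mapsto\varphi(X_\alpha)$, in the sense of Lemma \ref{order} below. If the coefficients of $\alpha$ have degree at most $2$, then $X_\alpha\in\af$. So $m>2$, and the lemma gives $m\geq\tau-2$.

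Thus $\varphi$ vanishes on $\g_3$, and it sends some $Y\in\g_{m-2}$ to a non-zero constant form. For $X\in\g_3$ we have $[X,Y]\in\g_{m+1}=0$. The cocycle condition gives $\Lie_X\varphi(Y)=0$, which contradicts (\ref{move}).

\smallskip
(d) Such a form is a $\g$-homomorphism $\varphi:\ov W\to\ov\Omega^1$, which we may take non-zero and homogeneous, of order $m$. If $m\geq\tau-2$, its image is a submodule which contains a non-zero constant form and has coefficients of degree at most $2$. This contradicts (\ref{move}), so $m\leq2$.

By (b), $\varphi$ vanishes on $\g$. On the fields with coefficients of degree $m$ it therefore factors through the divergence, giving a non-zero $\sln$-map $\ov R_{m-1}\to V^*$. Hence $m=2$ and this map is a scalar. Subtracting a multiple of $d\circ\dv$ from $\varphi$, we get a map vanishing on the coefficients of degree $2$. It is zero by Lemma \ref{order}. So the form is a multiple of $\int(\dv X)(\dv Y)\,\omega$.

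\smallskip
(e) Let $\psi$ be a $2$-cocycle. Then $X\mapsto\big(\alpha\mapsto\psi(X,X_\alpha)\big)$ is a $1$-cocycle with values in $(\ov\Omega^{n-2})^*=\ov\Omega^2$. By (c), there is a functional $\beta$ such that
$$\psi(X,X_\alpha)=\beta(\Lie_X\alpha)=\beta(\iota_X\iota_{X_\alpha}\omega)+\beta(d\,\iota_X\alpha).$$
It remains to show that $\beta\circ d=0$. Taking $\alpha$ exact, we see that $\beta\circ d$ vanishes on $\g\cdot\ov\Omega^{n-3}$. If $n\geq4$, we conclude by (a).

If $n=3$, then by duality $\g\cdot\ov R$ is the hyperplane of the functions $f$ with $\int f\omega=0$. Taking $X=X_\alpha$ shows that $\beta\circ d$ also vanishes on $f=\iota_{X_\alpha}\alpha$. Since $f\omega=\alpha\wedge d\alpha$, we conclude by (\ref{helicity}).
\end{proof}

\begin{lem}\label{order}
Let $U$ and $U'$ be exterior powers of $V^*$. Let $\varphi:\ov R\otimes U\to\ov R\otimes U'$ be a non-zero $\af$-homomorphism which lowers the degree of the coefficients by $m$. We call $m$ its \emph{order}. Then $\varphi$ is non-zero on $\ov R_m\otimes U$, and either $0\leq m\leq2$ or $\tau-2\leq m\leq\tau$.
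\end{lem}
\begin{proof}
In the lowest degree in which $\varphi$ is non-zero, its values are $V$-invariant, hence constant. So this degree is $m$. By duality we obtain a non-zero $\sln$-map $U\otimes U'^*\to\ov R_{\tau-m}$. The element $x_n\partial_1$ has square zero on an exterior power, so it has cube zero on the image of this map.

The image contains a non-zero vector killed by all $x_i\partial_k$ with $i<k$. Each of these operators sends distinct monomials to multiples of distinct monomials. So every monomial $x^b$ occurring in the vector is killed by all of them, which means that $b_k=0$ or $b_i=p-1$ whenever $i<k$. Thus the vector is a multiple of the monomial $x_1^{p-1}\cdots x_{l-1}^{p-1}x_l^{b_l}$ of degree $\tau-m$.

If $3\leq m\leq\tau-3$, this monomial has $b_1\geq3$ and $b_n\leq p-4$. Then $(x_n\partial_1)^3$ does not kill it, a contradiction.
\end{proof}

\end{document}
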